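\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Int}{Int}

\title{A short proof of the existence of\\ conformal symplectic foliations on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gironella and Toussaint proved that on a closed manifold of dimension at least $7$
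every almost contact structure is homotopic to an exact conformal symplectic foliation.
We give a shorter proof, which also works in dimension $5$.
The foliation is built first, together with a leafwise closed $1$-form, by purely topological means.
The symplectic data are then added in a single step.
Neither the foliated $h$-principle of Bertelson--Meigniez nor any gluing of conformal symplectic foliations is needed.
\end{abstract}

\section{Introduction}

Some geometric structures exist as soon as homotopy theory allows them to.
This is true of codimension-one foliations \cite{Thu76} and of contact structures \cite{BEM15},
whereas symplectic structures on closed manifolds meet further obstructions.
Much flexibility returns if the local symplectic forms are only asked to match up to constant factors \cite{EM23,BM21}.
This note is about the foliated version of such conformal symplectic structures.

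Foliations are smooth, and have codimension one unless another codimension is given.
As in \cite{GT21}, foliations and hyperplane fields are cooriented.
On leafwise forms, $\dd$ is the leafwise differential.
Two structures on a manifold $M^{2n+1}$ are involved:
\begin{itemize}
\item An \emph{almost contact structure} $(\zeta,\mu)$ is a hyperplane field $\zeta$ with a non-degenerate $2$-form $\mu$ on it.
\item An \emph{exact conformal symplectic foliation} $(\F,\eta,\dd_\eta\lambda)$ is a foliation $\F$ with forms
$\eta,\lambda\in\Omega^1(\F)$ such that $\dd\eta=0$ and $\dd_\eta\lambda:=\dd\lambda-\eta\wedge\lambda$ is non-degenerate.
\end{itemize}
The second determines one of the first kind, namely $(T\F,\dd_\eta\lambda)$. We prove the converse up to homotopy:

\begin{theorem}\label{thm:main}
Every almost contact structure $(\zeta,\mu)$ on a closed manifold $M$ of dimension $2n+1\geq5$ is homotopic,
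through almost contact structures, to an exact conformal symplectic foliation $(\F,\eta,\dd_\eta\lambda)$.
\end{theorem}

For $2n+1\geq7$ this is the main theorem of Gironella and Toussaint \cite[Theorem 1.1]{GT21}.
In dimension $5$ they construct examples on the simply connected almost contact manifolds;
to our knowledge the general case is new.

Their proof starts from a taut foliation, removes two transverse solid tori, and applies to the complement
an $h$-principle of Bertelson and Meigniez \cite[Theorem B]{BM21}.
That $h$-principle rests on ordering leafwise critical points and cancelling leafwise extrema.
The tori are then filled by nested conformal symplectic turbulizations.
This calls for normal forms, gluing results, the reversal of foliated cobordisms,
and control of the almost contact class at each stage.
The variant in \cite[Remark 1.4]{GT21} uses \cite[Theorem C]{BM21} and one such filling.

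The proof below dispenses with both $h$-principles and with the fillings.
Apart from classical differential topology, it quotes only results on which the earlier proofs also depend:
Meigniez's existence theorem for minimal foliations, the $h$-principle of Borman--Eliashberg--Murphy,
and the theorem of Eliashberg--Murphy, the last one only for a sphere with three balls removed.

The argument splits into a topological half and a symplectic half.
Write $Q_k(x,y)=|y|^2-|x|^2$ for $(x,y)\in\R^k\times\R^{2n-k}$.
A \emph{saddle circle} of $\sigma\in\Omega^1(\F)$ is the core of a solid torus $\Sph^1\times\D^{2n}$ on which
\[
\F=\ker\dd\theta,\qquad \sigma=c\,\dd Q_k,\qquad\text{with } \theta\in\Sph^1,\ c>0 \text{ constant, and } 1\leq k\leq 2n-1 .
\]
We call $\sigma$ a \emph{saddle form} if it is leafwise closed and its zero set is a finite union of saddle circles.
In the two statements below, $M$ is closed and of dimension $2n+1\geq5$.

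\begin{proposition}\label{prop:top}
Let $\G$ be a taut foliation on $M$ with $T\G$ orientable.
Then $\G$ is homotopic, as a hyperplane field, to a foliation $\F$ that carries a saddle form.
\end{proposition}

\begin{proposition}\label{prop:symp}
Let $\F$ be a foliation on $M$ that carries a saddle form.
Then every non-degenerate $\mu\in\Omega^2(\F)$ is homotopic, through non-degenerate leafwise forms,
to some $\dd_\eta\lambda$ with $\dd\eta=0$.
\end{proposition}

Proposition \ref{prop:symp} comes from the identity
\begin{equation}\label{eq:key}
(\dd\lambda+C\sigma\wedge\lambda)^n=(\dd\lambda)^n+nC\,\sigma\wedge\lambda\wedge(\dd\lambda)^{n-1}.
\end{equation}
For large $C$, it suffices that $\lambda$ be Liouville near the zeros of $\sigma$ and contact on $\ker\sigma$ elsewhere.
A leafwise extremum would be an obstacle, since the spheres around it would be tight.
The main point of Proposition \ref{prop:top} is that extrema can be removed by one explicit formula.
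We spread each of them into a circle of extrema, turbulize around the resulting torus,
and let $\sigma$ rotate across an interval of compact leaves until it becomes the angular form of that circle.
The foliation is final before any $2$-form appears, so no almost contact class has to be tracked through a turbulization.
No tight sphere has to be joined to an overtwisted one either, and this is why dimension $5$ is included.

\begin{remark}
Several ingredients are borrowed.
The scheme of Section \ref{sec:symp} is that of Bertelson and Meigniez \cite[Section 3]{BM21}:
Liouville handles at the critical points, a function made constant on them, contact structures on its levels,
and a large conformal factor. They also use a large Lee form on $\Sph^1\times\D^{2n-1}$ as a cap.
Leafwise Morse functions were studied in \cite{FW86,BM21}, and Lemma \ref{lem:morse} is not new;
we prove it by cusp elimination in the manner of Levine \cite{Lev65}.
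Lemma \ref{lem:split} uses the familiar period-doubling and Hopf bifurcations.
Trading an extremum for a point of index $2$ and a Reeb component appears, for Morse foliations, in \cite{Mei17}.
Varying a Lee form across compact leaves appears in \cite[Corollary 4.7]{GT21}.
Our contribution is to combine these two moves into Proposition \ref{prop:top}, and to let that statement organize the proof.
Unlike \cite[Theorem B]{BM21}, the method does not prescribe the Lee class.
\end{remark}

\subsubsection*{Outline of the paper}
Section \ref{sec:prelim} states the quoted theorems and puts them in the form we need.
Section \ref{sec:constr} contains the three elementary constructions behind Proposition \ref{prop:top}.
Section \ref{sec:exist} deduces Theorem \ref{thm:main} from the two propositions and then proves them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Taut foliations}

\begin{theorem}[{\cite[Theorem A]{Mei17}}]\label{thm:mei}
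On a closed connected manifold of dimension at least $4$, every hyperplane field is homotopic
to a smooth foliation all of whose leaves are dense.
\end{theorem}

A foliation of a closed manifold has a closed transversal, and a dense leaf must meet it.
So these foliations are \emph{taut}: some closed transversal meets all leaves.
In a taut foliation, any point $p$ can be joined to any other by a positively transverse path.
Indeed, the endpoints of such paths from $p$ form a non-empty union of leaves.
This set meets the closed transversal, hence contains it, hence is everything.

\subsection{Leafwise contact structures}

Let $\K$ be a codimension-$2$ foliation with oriented leaves on a manifold $V^{2n+1}$, $n\geq2$.
A \emph{leafwise almost contact structure} is a pair $(a,b)\in\Omega^1(\K)\times\Omega^2(\K)$ with $a\wedge b^{n-1}>0$.
It is \emph{contact} if $b=\dd a$.
(In \cite{BEM15} only the cooriented field $\ker a$ and the conformal class of $b$ on it are retained.
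The pairs with given such data form a convex set, so homotopies lift from one setting to the other.)

An \emph{overtwisted basis} over an open set $U\subset V$ is a finite family of disjoint embeddings $T_i\times B\to U$,
where $T_i$ is a compact surface with boundary and $B$ is an overtwisted contact ball.
Each slice $\{\mathrm{pt}\}\times B$ must be contact embedded in a leaf, and each leaf of $\K|_U$ must meet one of the images.

\begin{theorem}[{\cite[Theorem 1.6]{BEM15}}]\label{thm:bem}
Let $A\subset V$ be closed. A leafwise almost contact structure that is contact near $A$ and has an overtwisted basis
over $V\setminus A$ is homotopic, relative to a neighborhood of $A$, to a leafwise contact structure.
\end{theorem}

\begin{corollary}\label{cor:bem}
The assumption of a basis can be dropped if some compact subset of $V\setminus A$ meets every leaf of $\K|_{V\setminus A}$.
\end{corollary}

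\begin{proof}
Cover the compact set by finitely many foliation charts in $V\setminus A$, and take in each a transverse $2$-disc
meeting all its plaques. As $\dim V\geq5$, the discs can be made disjoint.
Thicken them along the leaves to disjoint copies of $\D^2\times B$, respecting the orientation of $B$.
These sets are contractible, so a homotopy supported near them turns them into an overtwisted basis.
\end{proof}

\subsection{Liouville handles}

A $1$-form $\lambda$ is \emph{Liouville} if $\dd\lambda$ is non-degenerate. Its field $Z$ is defined by $\iota_Z\dd\lambda=\lambda$.
We use the following special case of the theorem of Eliashberg and Murphy.

\begin{theorem}[{\cite[Theorem 1.1]{EM23}}]\label{thm:em}
Let $W$ be a compact connected cobordism of dimension $2m\geq4$ with $\partial_\pm W\neq\emptyset$.
Suppose $W$ has a non-degenerate $2$-form which near $\partial W$ is the differential of a Liouville form,
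whose field enters transversely along $\partial_-W$ and exits transversely along $\partial_+W$.
Suppose the induced contact structure is overtwisted on every boundary component.
Then $W$ has a global Liouville form whose field enters transversely along $\partial_-W$ and exits transversely along $\partial_+W$.
\end{theorem}

The next lemma is the case of a single handle in the sutured version of this theorem, which is how \cite{BM21} use it.
We derive it from the statement above.

\begin{lemma}\label{lem:handle}
For $1\leq k\leq 2n-1$ there is a Liouville form $\lambda_k$ near $H=\D^k\times\D^{2n-k}$ whose field
enters $H$ transversely along $\partial\D^k\times\D^{2n-k}$ and exits transversely along $\D^k\times\partial\D^{2n-k}$.
\end{lemma}

\begin{proof}
Linear fields give such forms on $\D^0\times\D^2$ and on $\D^1\times\D^1$.
The property passes to products, after rounding the corners of $\D^k\times\D^{k'}$ and of $\D^{2n-k}\times\D^{2n'-k'}$.
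Multiplying by the two planar handles, we see that it suffices to treat $\D^{2m-1}\times\D^1$ for $m\geq2$.

Let $X=\Sph^{2m-1}\times\D^1$, and let $W$ be $X$ minus the interior of a small ball $N$,
with $\partial_-W=\partial N$ and $\partial_+W=\partial X$.
Being a domain in $\R^{2m}$, it has a non-degenerate $2$-form.
Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure \cite[Corollary 1.3]{BEM15}.
So a homotopy of this form near $\partial W$ achieves the hypotheses of Theorem \ref{thm:em},
which yields a Liouville form $\lambda$ with field $Z$.

Join $\partial N$ to the two components of $\partial X$ by disjoint embedded arcs that follow $Z$ near their ends.
Inserting a coil in a Darboux ball changes the integral of $\lambda$ along an arc by any prescribed amount,
so we may assume that both integrals vanish.
Let $T$ be a nowhere zero tangent field along the arcs, equal to $Z$ near their ends.
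The covector field $\iota_T\dd\lambda-\lambda$ vanishes near the ends and has zero integral over each arc.
Hence it agrees along the arcs with $\dd F$, for a function $F$ vanishing near $\partial W$.
Replace $\lambda$ by $\lambda+\dd F$. The arcs are now trajectories of $Z$.

Take flow boxes $\{(u,s)\}=\D^{2m-1}\times[0,1]$ around them, running from $\partial N$ to $\partial X$,
with $Z$ a positive multiple of $\partial_s$.
Remove from $W$ the tapering tubes $\{|u|<1-s/2\}$, and round the corners on $\partial N$.
The field $Z$ enters what remains through $\partial N$ and the sides of the tubes, and exits through $\partial X$.
Since $W$ is simply connected and $2m\geq4$, the arcs are isotopic to the two pieces outside $N$
of a segment $\{\mathrm{pt}\}\times\D^1$ through its center.
So what remains is diffeomorphic to $X$ minus a tubular neighborhood of that segment,
which is $\D^{2m-1}\times\D^1$ with the required faces.
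\end{proof}

\section{Constructions of leafwise closed forms}\label{sec:constr}

In this section $\G$ is a foliation on a closed manifold $M^{2n+1}$, $n\geq2$. Critical points are always meant leafwise.

\subsection{Leafwise Morse functions}

\begin{lemma}\label{lem:morse}
If $\G$ is taut, some smooth function on $M$ has only non-degenerate critical points.
\end{lemma}

\begin{proof}
By one-parameter Morse theory \cite{Cer70}, applied in foliation charts, a generic function $f$ has only finitely many
degenerate critical points. Each has coordinates $(t,u,w)\in\R\times\R\times\R^{2n-1}$,
with $\dd t$ defining $\G$ and its coorientation, in which
\[
f=c(t)+u^3\mp tu+q_j(w).
\]
Here $q_j$ is the standard quadratic form of index $j$.
The upper sign is a \emph{birth} of type $j$, and the lower sign a \emph{death} of type $j$.
Let $b_j$ and $d_j$ be their numbers.
The rest of the critical set consists of circles and arcs transverse to $\G$.
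The arcs of index $j$ start at the births of types $j-1$ and $j$, and end at the deaths of these types.
Thus $b_{j-1}+b_j=d_{j-1}+d_j$, and $b_j=d_j$ by induction.

Match each death with a birth of the same type.
By tautness, join the death to the birth by a positively transverse arc $\Gamma$ that leaves and arrives along the $t$-axes.
By general position, these arcs are embedded, disjoint, and free of critical points in their interiors.
We remove each pair by a change near its arc.

Prolong $\Gamma$ slightly along the axes.
Choose near it a transverse coordinate $t$ that extends the given one at the death,
and the given one shifted by $1$ at the birth. Put $c(t)=f(\Gamma(t))$. Near both ends,
\begin{equation}\label{eq:tube}
f=c(t)+u^3+a(t)u+q_j(w),
\end{equation}
where $a=t$ near $t=0$ and $a=1-t$ near $t=1$.
We extend this formula along $\Gamma$.
After changing the sign of $w_1$ at one end if necessary, extend $w$ so that it vanishes on $\Gamma$
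and $(\dd f,\dd w)$ is a leafwise coframe along $\Gamma$ for $0<t<1$.
Extend $a$ to be positive on $(0,1)$, and there let \eqref{eq:tube} define $u$.
This is legitimate because $u\mapsto u^3+au$ is a diffeomorphism of $\R$ for $a>0$.
Then $(t,u,w)$ are coordinates on a tube $\{-\delta\leq t\leq1+\delta,\ |u|\leq\delta,\ |w|\leq\delta\}$.

Next, for any $\varepsilon\in(0,\delta)$ we can arrange $a\leq\varepsilon$ \emph{without changing} $\delta$.
Indeed, choose $\tilde a\leq\min(a,\varepsilon)$, positive on $(0,1)$ and equal to $a$ outside a compact subset of $(0,1)$.
Where $\tilde a\neq a$, replace $u$ by the coordinate $\tilde u$ with $\tilde u^3+\tilde a\tilde u=u^3+au$.
Since $|u|\leq|\tilde u|$, the new tube lies in the old one.

Fix a cutoff $\rho(u,w)$, equal to $1$ near the origin and supported in $\{|u|,|w|<\delta\}$.
Let $\chi(t)\in[0,1]$ be equal to $1$ on $[0,1]$ and supported in $(-\varepsilon,1+\varepsilon)$.
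Replace $f$ by $f-2\varepsilon\chi\rho u$.
For $t\in[-\varepsilon,1+\varepsilon]$, its leafwise differential is $O(\varepsilon)$-close to that of $u^3+q_j(w)$,
which vanishes only at the origin.
So for small $\varepsilon$ the critical points on these slices lie in the interior of $\{\rho=1\}$.
There \eqref{eq:tube} holds with $a$ replaced by $a-2\varepsilon\chi$.
This coefficient is negative for all $t$, so the critical points are non-degenerate.
\end{proof}

\subsection{Splitting critical circles}

The critical set of a function as in Lemma \ref{lem:morse} is a finite union of circles transverse to $\G$.

\begin{lemma}\label{lem:split}
Suppose $T\G$ is orientable. A function $f$ with non-degenerate critical points can be modified so that each component
of its critical set is either a saddle circle of $\dd f$, or the core of a \emph{round extremum}.
The latter is a domain $\Sph^1_\theta\times\Sph^1_\phi\times\D^{2n-1}$ on which
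\[
\G=\ker\dd\theta,\qquad \dd f=\kappa\, r\,\dd r,
\]
where $r\in[0,1]$ is the radius on $\D^{2n-1}$ and $\kappa\neq0$ is a constant.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, a critical circle $S$ has a neighborhood that is a disc bundle in $E=T\G|_S$,
with fibers in the leaves, on which $f$ is a fiberwise quadratic form plus a function on $S$.
Split $E=E^-\oplus E^+$ into a negative and a positive subbundle.
As $E$ is orientable, either both are trivial or neither is. In the second case call $S$ \emph{twisted}.
An untwisted circle of index different from $0$ and $2n$ is a saddle circle.

We use one operation twice. Let $L$ be a subbundle of $E^e$, where $e=\pm1$.
Choose a metric so that, for $z=(z',z'')\in L\oplus L^\perp$, the quadratic form is
\[
e|z'|^2+3\big(|z''_+|^2-|z''_-|^2\big).
\]
Add $e\psi(|z|^2)$ to $f$. Here $\psi\colon[0,\infty)\to\R$ has small support, $\psi'$ is non-decreasing from $\psi'(0)=-2$ to $0$,
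and $\psi''(s_0)>0$ at the point $s_0$ where $\psi'=-1$.
Since $|\psi'|<3$, the critical points satisfy $z''=0$, and then $z'=0$ or $|z'|^2=s_0$.
Along $S$, the Hessian has changed sign on $L$ and kept its signs on $L^\perp$.
Along the sphere bundle $\{|z'|^2=s_0,\ z''=0\}$, it has sign $e$ in the radial direction and the old signs on $L^\perp$.

If $S$ is twisted, take for $L$ a M\"obius line bundle in $E^-$. This untwists $S$.
The new critical set is a non-degenerate circle that covers $S$ twice, so it is untwisted as well.

Once all circles are untwisted, let $S$ have index $0$ or $2n$, and take for $L$ a coordinate $2$-plane
in the trivial bundle $E$. Then $S$ becomes an untwisted circle of index $2$ or $2n-2$, hence a saddle circle.
In each fiber there appears the same Morse--Bott circle of minima or of maxima.
The Morse--Bott lemma in that fiber gives the coordinates of a round extremum.
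\end{proof}

\subsection{Turbulization}

\begin{lemma}\label{lem:turb}
A round extremum carries a foliation $\F$ and a nowhere vanishing closed form $\sigma\in\Omega^1(\F)$
that agree with $\G$ and $\dd f$ near the boundary.
Moreover, $\F$ is homotopic to $\G$ as a hyperplane field, relative to a neighborhood of the boundary.
\end{lemma}

\begin{proof}
Let $\tau(r)$ vanish near $0$ and $1$ and equal $\pi/2$ on $[\frac13,\frac23]$.
Let $b(r)$ equal $1$ on $[0,\frac13]$ and $0$ on $[\frac23,1]$. Set
\[
\gamma=\cos\tau\,\dd\theta+\sin\tau\,\dd r,\qquad
\nu=\cos\tau\,\dd r-\sin\tau\,\dd\theta,\qquad
\sigma=b\,\dd\phi+(1-b)\,\kappa r\,\nu .
\]
For the following computations, regard these as forms on the ambient manifold.
Near $r=0$ we have $(\gamma,\sigma)=(\dd\theta,\dd\phi)$, and near $r=1$ we have $(\gamma,\sigma)=(\dd\theta,\kappa r\,\dd r)$.
Since $\dd\gamma$ is a multiple of $\dd r\wedge\dd\theta$, the field $\F=\ker\gamma$ is a foliation.
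The form $\sigma$ is closed on its leaves because
\[
\gamma\wedge\dd\sigma=b'\cos\tau\;\dd\theta\wedge\dd r\wedge\dd\phi=0 .
\]
For $r>0$ the forms $\gamma,\nu,\dd\phi$ are independent, so $\sigma|_\F$ has no zeros.
Replacing $\tau$ by $s\tau$, $s\in[0,1]$, gives the homotopy.
\end{proof}

\section{Existence of conformal symplectic foliations}\label{sec:exist}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $M$ connected. By Theorem \ref{thm:mei}, $\zeta$ is homotopic to a taut foliation $\G$,
and $T\G\cong\zeta$ is oriented by $\mu^n$.
By Proposition \ref{prop:top}, $\zeta$ is therefore homotopic to a foliation $\F$ with a saddle form.
A homotopy of hyperplane fields is covered by bundle isomorphisms, which carry $\mu$ to a non-degenerate form on $T\F$.
Apply Proposition \ref{prop:symp} to this form. \qed

\subsection{Proof of Proposition \ref{prop:top}}

Take the function given by Lemma \ref{lem:morse} and modify it by Lemma \ref{lem:split}, keeping the name $f$.
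Choose the round extrema thin enough to be disjoint from each other and from the saddle circles.
Define $(\F,\sigma)$ by Lemma \ref{lem:turb} inside them, and as $(\G,\dd f)$ elsewhere.
The zeros of $\sigma$ are exactly the saddle circles of $\dd f$. \qed

\subsection{Proof of Proposition \ref{prop:symp}}\label{sec:symp}

Let $\sigma$ be a saddle form, and orient the leaves by $\mu^n$.
Fix disjoint solid tori around the saddle circles. The same is done in each of them, so we describe only one.
Let $\lambda_k$, $Z$ and $H$ be as in Lemma \ref{lem:handle}.
After a reflection in one coordinate, we may assume $(\dd\lambda_k)^n>0$.

\paragraph{Flattening $\sigma$ on the handle.}
Choose a smooth function $h$ with $h=0$ on $[0,1]$, $h'>0$ on $(1,\infty)$, and $h(s)=s$ for $s\geq2$.
The critical set of
\[
g_0(x,y)=h(|y|^2)-h(|x|^2)
\]
is exactly $H$. Both $g_0-Q_k$ and its differential are bounded.
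With $z=(x,y)$ and a compactly supported cutoff $\rho$ equal to $1$ on the unit ball, put
\[
g=Q_k+\rho(z/R)\,(g_0-Q_k).
\]
Then $|\dd g-\dd Q_k|$ is bounded independently of $R\geq1$, while $|\dd Q_k|=2|z|$.
So for large $R$ the critical set of $g$ is $H$, and $g=g_0$ near $2H$.
Rescale the coordinates of the solid torus, which only changes the constant $c$,
so that its fibers contain the support of $g-Q_k$ in their interior.
There replace $\sigma=c\,\dd Q_k$ by $c\,\dd g$.

The new $\sigma$ is leafwise closed, and vanishes exactly on the sets $\Sph^1\times H$. Near $H$,
\[
\dd g(Z)=h'(|y|^2)\,Z(|y|^2)-h'(|x|^2)\,Z(|x|^2).
\]
By Lemma \ref{lem:handle}, $Z(|y|^2)>0$ near the face $|y|=1$, and $Z(|x|^2)<0$ near the face $|x|=1$.
Hence, for $H'=(1+\delta)H$ with $\delta>0$ small, $\lambda_k$ is Liouville on a neighborhood of $H'$,
and $\sigma(Z)>0$ on that neighborhood minus $H$.

The positive non-degenerate $2$-forms on $\R^{2n}$ form a space homotopy equivalent to $SO(2n)/U(n)$,
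which is simply connected. So after a homotopy we may assume $\mu=\dd\lambda_k$ near $\Sph^1\times H'$.

\paragraph{Contact forms on the kernel of $\sigma$.}
Let $V=\{\sigma\neq0\}$, and let $A\subset V$ be the union of the sets $\Sph^1\times(H'\setminus H)$. It is closed in $V$.
On $V$, the kernel of $\sigma$ in $T\F$ is a codimension-$2$ foliation $\K$, whose leaves we orient using $\sigma$.
Choose a vector field $Y$ on $V$ tangent to $\F$, with $\sigma(Y)>0$ and $Y=Z$ near $A$.
Every $\omega\in\Omega^2(\F|_V)$ satisfies
\[
\sigma(Y)\,\omega^n=n\,\sigma\wedge\iota_Y\omega\wedge\omega^{n-1}.
\]
Thus $\omega\mapsto(\iota_Y\omega|_\K,\omega|_\K)$ is a bijection from the positive non-degenerate forms on $\F|_V$
to the leafwise almost contact structures on $\K$.
Near $A$ it sends $\mu$ to the contact structure $(\lambda_k|_\K,\dd\lambda_k|_\K)$.

Every leaf of $\K|_{V\setminus A}$ meets the complement in $M$ of the sets $\Sph^1\times\Int(2H)$,
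which is a compact subset of $V\setminus A$.
To see this, start from $(x,y)\in2H\setminus H'$.
If one of $|x|,|y|$ is less than $1$, increase it to $1$, which does not change $g$.
Then increase both radii, keeping $h(|y|^2)-h(|x|^2)$ constant, until the boundary of $2H$ is reached.
This path avoids $H'$. It exists because both $k$ and $2n-k$ are positive.

So Corollary \ref{cor:bem} applies.
It gives a positive leafwise contact form $\alpha\in\Omega^1(\K)$, equal to $\lambda_k|_\K$ near $A$.
Through the bijection, it also gives a homotopy from $\mu$ to a non-degenerate form $\mu_1$ with $\mu_1|_\K=\dd\alpha$.
This homotopy is constant near $A$, so it extends to $M$ as a constant homotopy on the sets $\Sph^1\times H$.

\paragraph{The conformal symplectic form.}
Extend $\alpha$ to $\lambda\in\Omega^1(\F|_V)$ by $\lambda(Y)=0$.
Since $\lambda_k(Z)=0$, we have $\lambda=\lambda_k$ near $A$, and $\lambda$ extends to $M$ by $\lambda_k$.
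For a constant $C>0$, let
\[
\eta=-C\sigma,\qquad \omega=\dd_\eta\lambda=\dd\lambda+C\sigma\wedge\lambda .
\]
Then $\dd\eta=0$. In \eqref{eq:key}, the form $\sigma\wedge\lambda\wedge(\dd\lambda)^{n-1}$ is positive on $V$ and zero on $M\setminus V$,
while $(\dd\lambda)^n$ is positive on a neighborhood of $M\setminus V$.
As $M$ is compact, $\omega^n>0$ for large $C$.

It remains to join $\mu_1$ to $\omega$. They agree on $M\setminus V$.
On $V$ they both restrict to $\dd\alpha$ on $\K$, so their difference is divisible by $\sigma$.
In either case $(\omega-\mu_1)^2=0$, and therefore
\[
\big((1-s)\mu_1+s\omega\big)^n=(1-s)\mu_1^n+s\,\omega^n>0,\qquad s\in[0,1].
\]
Hence $\mu$ is homotopic to $\dd_\eta\lambda$ through non-degenerate leafwise forms. \qed

\end{document}
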